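\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Ramification and small Cohen-Macaulay algebras]{On ramification in codimension one and small Cohen-Macaulay algebras beyond the abelian case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the integral closure of a complete regular local ring $S$, with perfect residue field of characteristic $p>0$, in a finite separable extension of its fraction field. We give conditions on the ramification in codimension one which force $R$ to have a small Cohen-Macaulay algebra, however singular the branch divisor is. If the extension is Galois and each inertia group is central modulo its wild part, then $R$ embeds in a complete intersection that is finite over $S$. Arbitrary $p$-groups are allowed, and $S$ may be ramified. For totally ramified extensions we obtain a small Cohen-Macaulay algebra with no Galois hypothesis. A cube root extension shows that the simplest remaining pattern fails.
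\end{abstract}
\maketitle

\section{Introduction}

Every complete normal local domain $R$ is a finite extension of a regular local ring $S$. By purity of the branch locus, the height one primes of $S$ decide whether this extension is \'etale. Katz and Sridhar \cite{KS2} ask which patterns of ramification at these primes still let the Cohen-Macaulay property pass from $S$ to $R$. The model result is Roberts's theorem \cite{Ro}: $R$ is Cohen-Macaulay if the extension is generically abelian of degree invertible in $S$. This fails when the residue characteristic $p$ divides the degree, both in mixed characteristic \cite{Ko} and in characteristic $p$ \cite{MSS}. One then asks for a \emph{small Cohen-Macaulay algebra}, that is, a module-finite Cohen-Macaulay extension of $R$. Such algebras need not exist \cite{Bh1,ST}. In characteristic zero, recent preprints give rings that do not even have a small Cohen-Macaulay module \cite{Ch,OA}.

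The earlier positive results in the modular case concern abelian and radical extensions of unramified regular local rings \cite{Ka,Sr,KS1,KS2}. The closest to ours is the main theorem of \cite{KS2}. It gives a small Cohen-Macaulay algebra for an abelian extension, if the $p$-torsion of the group is killed by $p$ and the extension is ``of tamely $p$-ramified type''. Roberts showed that in his theorem ``abelian'' cannot be replaced by ``nilpotent''. We show that one can nevertheless go well beyond abelian groups by imposing the condition on the inertia groups.

Let $S$ be a complete regular local ring with perfect residue field of characteristic $p>0$. It may have equal or mixed characteristic, and it may be ramified. Let $R$ be its integral closure in a finite separable extension $K$ of its fraction field $L$. When $K/L$ is Galois, write $W_\q\subseteq I_\q$ for the wild inertia group and the inertia group of a height one prime $\q$ of $R$.

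\begin{thm}[Theorem \ref{main}]\label{A}
Suppose that $K/L$ is Galois with group $G$, and that $[G,I_\q]\subseteq W_\q$ for every height one prime $\q$ of $R$. Then $R$ embeds, as an $S$-algebra, in a local complete intersection ring that is finite and free over $S$.
\end{thm}

If $G$ is a $p$-group and only primes containing $p$ ramify, the hypothesis says just that the inertia groups are normal. Different components of the branch divisor may have different inertia groups. The hypothesis holds for every abelian $G$, and there too the conclusion gives a complete intersection, not only a Cohen-Macaulay ring.

Our second result allows arbitrary monodromy. A prime of $S$ is \emph{totally ramified} if exactly one prime of $R$ lies over it and the residue extension is purely inseparable.

\begin{thm}[Theorem \ref{total}]\label{B}
Let $0\ne h\in S$, with $h=p$ if $S$ has mixed characteristic. Suppose that the height one primes of $S$ containing $h$ are totally ramified in $R$, and that the others are unramified. Then $R$ has a small Cohen-Macaulay algebra.
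\end{thm}

The simplest pattern outside these two theorems is a cubic extension with simple branching. It fails even when it is tame and the generic fibre is \'etale.

\begin{thm}[Theorem \ref{example}]\label{C}
There are a three-dimensional complete regular local ring $S$ of mixed characteristic $3$ and an element $u\in S$ such that the integral closure of $S$ in $L(\sqrt[3]u)$ is \'etale over $S[1/3]$, is tamely ramified over $3$, and has no small Cohen-Macaulay algebra.
\end{thm}

Unlike \cite{KS2}, we assume throughout that $S$ is complete with perfect residue field. We also do not claim that every pattern outside Theorems \ref{A} and \ref{B} fails.

Here is the idea behind Theorem \ref{A}. Since the inertia groups are normal, $\spec R$ behaves like a torsor under a finite group scheme, which is usually not flat. A big Cohen-Macaulay algebra trivializes this torsor, and the problem is to replace that flat cover by a finite one. We show that the relevant group has a series whose factors are the Frobenius-fixed points of $F$-modules. For these factors flat descent is linear algebra.

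Several ingredients come from elsewhere. The functor of fixed points is modelled on \cite{Ly,EK}. Solving Frobenius equations in finite extensions goes back to \cite{HH,HL}. The syntomic covers of Section 5 are a variant of the ind-syntomic form of Andr\'e's flatness lemma \cite[\S7]{BS}, \cite[\S2.3]{CS}. The obstruction in Theorem \ref{C} adapts Bhatt's Witt vector obstruction \cite{Bh1}.

Section 2 collects the facts on perfectoid rings that we need. Section 3 proves Theorem \ref{B}. Section 4 treats groups built from $F$-modules, and Section 5 constructs syntomic covers. Section 6 proves Theorem \ref{A}, and Section 7 gives the example.

\section{Preliminaries}

We fix notation, state the results that we quote, and prove two lemmas.

\begin{conv}\label{conv}
\begin{enumerate}
\item $(S,\m,k)$, $L$, $K$ and $R$ are as in the introduction, $d=\dim S$, and $S^+$ is the absolute integral closure of $S$.
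\item For a finite set $\Gamma$ and a ring $D$, we write $\Gamma(D)$ for the set of locally constant functions $\spec D\to\Gamma$. If $D\subseteq D'$, an element of $\Gamma(D')$ is \emph{defined over $D$} if it comes from $\Gamma(D)$.
\item The letter $q$ denotes a power of $p$, $\zeta_q$ is a root of the $q$-th cyclotomic polynomial, and $Z_q$ is the cyclic group it generates. Thus $Z_q(D)$ consists of \emph{locally constant} roots of unity.
\item \emph{Syntomic} means flat and finitely presented, with local complete intersection fibres.
\end{enumerate}
\end{conv}

\begin{dfn}
Let $K/L$ be Galois with group $G$, and let $\q$ be a height one prime of $R$. The group $I_\q$ consists of the elements of $G$ that preserve $\q$ and act trivially on $R/\q$. If $p\in\q$, then $W_\q$ is its unique Sylow $p$-subgroup. Otherwise $W_\q=1$. The quotient $I_\q/W_\q$ is cyclic.
\end{dfn}

For the rest of this section, $S$ has mixed characteristic. Any regular system of parameters $x_1,\dots,x_d$ gives a presentation $S=W(k)[[x]]/(p-\tilde f)$ with $\tilde f\in(x)$. Let $f$ be the image of $\tilde f$ in $\Lambda=k[[x]]$, so that $S/p=\Lambda/f$. The rings $S_n=S[x_1^{1/p^n},\dots,x_d^{1/p^n}]$ are regular local, and are finite and syntomic over $S$. Put $S_\infty=\bigcup S_n$. Its $p$-adic completion $\wh S_\infty$ is perfectoid, its tilt is the $f$-adic completion of $\Lambda_{\rm perf}$, and $f^\sharp$ is a unit multiple of $p$ \cite[Lemma 3.1.1]{CS}.

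For $\epsilon\in\Z[1/p]$ with $0<\epsilon<1$, we write $p^\epsilon$ for an element of $S_\infty$ that is a unit multiple of $(f^\epsilon)^\sharp$. We put $\varpi=p^{1/p}$. The prime divisors $\pi_j$ of $p$ in $S$ correspond to the prime factors $f_j$ of $f$. The elements $\pi_j$ and $f_j^\sharp$ have the same zero set, since both divide $p$ and they generate the same ideal modulo $p$.

\begin{thm}\label{facts}
Let $C$ be a perfectoid $\wh S_\infty$-algebra.
\begin{enumerate}
\item \cite[\S3]{BMS}, \cite[\S2.1]{CS} The functor $C\mapsto C^\flat=\varprojlim_{a\mapsto a^p}C$ is an equivalence onto $f$-adically complete perfect $\Lambda$-algebras. It respects completed tensor products, and $C/p=C^\flat/f$. The ring $C$ is reduced, and it is $p$-torsion free exactly when $C^\flat$ is $f$-torsion free. In that case an element of $C[1/p]$ whose $p$-th power lies in $C$ is itself in $C$. A $p$-complete, $p$-torsion free $\wh S_\infty$-algebra $D$ is perfectoid if and only if Frobenius $D/\varpi\to D/p$ is bijective.
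\item \cite[\S8.2]{BS} There is a product $C'$ of perfectoid valuation rings over $C$, with algebraically closed fraction fields, such that $C$ is the equalizer of $C'\rightrightarrows C'\wh\otimes_CC'$.
\item \cite[Corollary 9.7, Theorem 11.1]{BS} The group $\operatorname{Pic}(C[1/p])$ is uniquely $p$-divisible, and $H^2(C[1/p],\Z/q)=0$.
\item \cite[\S5.4]{GR}, \cite[Theorem 6.11]{BM} If a ring $A$ is henselian along a nonzerodivisor $a$, with completion $\wh A$, then $A[1/a]$ and $\wh A[1/a]$ have the same finite \'etale algebras, Picard group, and cohomology with finite coefficients.
\item \cite[Theorem 7.9]{Sc}, \cite[Theorem 3.6.21]{KL} The integral closure $D$ of $\wh S_\infty$ in a finite \'etale $\wh S_\infty[1/p]$-algebra is perfectoid. Its tilt is the integral closure of $\wh S_\infty^\flat$ in a finite \'etale $\wh S_\infty^\flat[1/f]$-algebra of the same rank.
\item \cite{An} There is a perfectoid big Cohen-Macaulay $S^+$-algebra $B$. It is faithfully flat over each $S_n$. (By \cite{Bh2} one can take the $p$-adic completion of $S^+$.)
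\end{enumerate}
\end{thm}

\begin{lem}\label{roots}
Let $C$ be a $p$-torsion free perfectoid $\wh S_\infty$-algebra.
\begin{enumerate}
\item For $a\in C$, each $q$-th root of $a$ in $C[1/pa]$ comes from a unique $q$-th root of $a$ in $C$.
\item For $h\in C^\flat$ and a finite set $\Gamma$, we have $\Gamma(C^\flat[1/h])=\Gamma(C[1/h^\sharp])$, compatibly with change of $C$ and with further localization.
\item If $x,y\in C^\flat$ and $x^\sharp=y^\sharp$, then $x$ and $y$ have the same zero set.
\item If $x_l\in C^\flat$ and $\sum x_l^\sharp$ is a power of $p$, then the $x_l$ generate the unit ideal of $C^\flat[1/f]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write the root as $c/(pa)^N$, with $c^q=(pa)^{Nq}a$ in $C$. The equations $u^q=a$ and $(pa)^Nu=c$ have exactly one solution in any valuation ring over $C$ with algebraically closed fraction field. Indeed, where $pa=0$ the element $a$ has only one $q$-th root. So we get a solution in the ring $C'$ of Theorem \ref{facts}(2). Its two images in $C'\wh\otimes_CC'$ agree in every such valuation ring. They are therefore equal, and the solution lies in $C$. Two roots that agree in $C[1/pa]$ agree at every point of the reduced ring $C[1/p]$, so they are equal.

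(2) In a reduced ring $D$, the idempotents of $D[1/h]$ are the fractions $a/h^N$ with $a^2=ah^N$. Suppose that $a\in C$ and $a^2=a(h^\sharp)^N$. By (1), $a$ has a unique $p^n$-th root that agrees with $(h^{N/p^n})^\sharp$ on $\spec C[1/pa]$. These roots form the unique $a^\flat\in C^\flat$ with $(a^\flat)^\sharp=a$ and $(a^\flat)^2=a^\flat h^N$. So $\sharp$ gives a multiplicative bijection on idempotents, which is an isomorphism of Boolean algebras.

(3) Let $x_n,y_n\in C$ be the components of $x$ and $y$. By (1), the fractions $x_n^2/y_n$ come from a compatible system of roots in $C$. Thus $y$ divides $x^2$, and by symmetry $x$ divides $y^2$.

(4) Let $J$ be the ideal generated by all $p$-power roots of the $x_l$. The completion of $C^\flat/J$ is the tilt of a reduced ring in which a power of $p$ vanishes. So $f$ vanishes in that completion. Hence $f\in J+f^2C^\flat$, and $f\in J$.
\end{proof}

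Let $C_0$ be a $p$-torsion free perfectoid $\wh S_\infty$-algebra with $C_0/p$ flat over $S/p$. A \emph{flat cover} of $C_0$ is a $p$-torsion free perfectoid $C_0$-algebra $C$ with $C/p$ faithfully flat over $C_0/p$. We then put $C_1=C\wh\otimes_{C_0}C$ and $C_2=C_1\wh\otimes_{C_0}C$. The two images in $C_1$ of an object $x$ over $C$ are written $x_{(1)}$ and $x_{(2)}$.

\begin{lem}\label{cech}
These rings are flat over $S$, and their tilts are flat over $\Lambda$. The \v Cech complex $0\to C_0\to C\to C_1\to C_2$ is exact. Its tilt stays exact after tensoring with any $\Lambda$-module $M$.
\end{lem}

\begin{proof}
Flatness is the local criterion for complete modules over a Noetherian ring. Modulo $p^N$, respectively $f^N$, the complexes are exact by faithfully flat descent. We may assume that $M$ is finitely generated. Then all terms are complete, and we pass to the inverse limit.
\end{proof}

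\section{Totally ramified extensions}

A free module need not be a ring, but it becomes one after shrinking all basis vectors other than $1$. We use Frobenius to make the shrinking so slight that the new ring still contains $R$.

\begin{thm}\label{total}
Under the hypotheses of Theorem \ref{B}, $R$ has a small Cohen-Macaulay algebra.
\end{thm}

\begin{proof}
By purity, $R[1/h]$ is \'etale over $S[1/h]$. Let $S'$ be the strict henselization of $S$ at a prime containing $h$. Then $R\otimes_SS'$ is a product of normal local domains, each of which dominates $S'$. Over a minimal prime of $hS'$ there is only one geometric point, so there is only one factor. Thus $\spec R/h\to\spec S/h$ is a universal homeomorphism. So there is $\nu\ge1$ such that
\begin{equation}\label{homeo}
r^{p^\nu}\in S+hR\quad\text{for each $r$ in a finite set of generators of $R$ over $S$.}
\end{equation}

We use the following observation. Let $\Lambda$ be a regular local ring, and let $Y\ne0$ be a finite \'etale $\Lambda[1/h]$-algebra. Finitely generated projective $\Lambda[1/h]$-modules are stably free, so by Bass's theorem those of large rank are free. Apply this to $Y^m/\Lambda[1/h]$ for $m$ large. We find that $Y^m$ has a basis $1,e_1,\dots,e_c$, which we may take integral over $\Lambda$.

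Suppose that $S$ has characteristic $p$, and take $Y=R[1/h]$. For $N$ large, $T=S\oplus\bigoplus Sh^Ne_l$ is a subring of $Y^m$. It contains $h^{N'}R$ for some $N'$. By \eqref{homeo}, a high power of Frobenius maps $R$ into $T$. This makes $T$ a small Cohen-Macaulay algebra for $R$.

Now suppose that $S$ has mixed characteristic. Put $A=\wh S_\infty$, and let $D$ be the integral closure of $A$ in $(R\otimes_SA[1/p])^m$. By Theorem \ref{facts}(4),(5) and the invariance of \'etale algebras under perfection, $D^\flat[1/f]$ is the base change of $Y^m$ for a finite \'etale $\Lambda[1/f]$-algebra $Y$. Choose $m$ and the $e_l$ as above.

The discriminant of this basis divides some $f^b$, so $f^bD^\flat\subseteq A^\flat+\sum A^\flat e_l$. Apply the inverse of Frobenius $n$ times, and put $\epsilon=b/p^n$. We get $f^\epsilon D^\flat\subseteq A^\flat+\sum A^\flat e_l^{1/p^n}$. Take $n$ so large that $2\epsilon\le p^{-\nu}$.

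Lift the classes of the $e_l^{1/p^n}$ in $D^\flat/f=D/p$ to elements $e_l'\in D$. By density we may take them in $(R\otimes_SS_\infty[1/p])^m$. Put $E=A+\sum Ae_l'$. Then $p^\epsilon D\subseteq E+pD$, and successive approximation gives $p^\epsilon D\subseteq E$. Comparing ranks shows that $1,e_1',\dots,e_c'$ is a basis of $D[1/p]$. It follows that
\[T=A\oplus\bigoplus_l Ap^\epsilon e_l'\]
is a subring of $D$ containing $p^{2\epsilon}D$.

For $r$ as in \eqref{homeo}, choose $a\in A$ with $a^{p^\nu}\equiv r^{p^\nu}$ modulo $pD$. Then $(r-a)^{p^\nu}\in pD$, so $r-a\in p^{1/p^\nu}D\subseteq T$. Hence $R\subseteq T$.

The ring $A$ is faithfully flat over $S_\infty$. So the structure constants of $T$, and the coordinates of the generators of $R$, lie in $A\cap S_\infty[1/p]=S_\infty$. Thus $R\to T$ descends to a finite free algebra over some $S_n$.
\end{proof}

\section{Groups built from $F$-modules}

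In this section $\Lambda$ is a regular local ring of characteristic $p$. By an \emph{$F$-module} we mean a $\Lambda$-module $\cM$ with a $p$-linear endomorphism $F$, such that $\Lambda\otimes_{F,\Lambda}\cM\to\cM$ is bijective and $\cM$ is finitely generated over $\Lambda[F]$. These are Lyubeznik's $F$-finite $F$-modules. They form an abelian category containing the modules $\Lambda[1/h]$. Each is a directed union of finitely generated submodules $M$ with $M\subseteq\Lambda F(M)$, one of which generates it over $\Lambda[F]$. See \cite[\S2]{Ly} and \cite[\S6]{EK}.

An \emph{elementary cover} of a perfect ring $P$ is the perfection of an algebra
\begin{equation}\label{elem}
P[z_1,\dots,z_n]\Big/\Big(z_i^p-\sum_ja_{ij}z_j-b_i\Big)_{1\le i\le n}.
\end{equation}
It is faithfully flat over $P$. \emph{Sheaves} are taken on the category of perfect $\Lambda$-algebras that are flat over $\Lambda$, in the topology generated by elementary covers. An $F$-module $\cM$ defines a sheaf
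\[\cS(\cM)(P)=\{u\in\cM\otimes_\Lambda P: Fu=u\}.\]
For example, $\cS(\Lambda[1/h])(P)=(\Z/p)(P[1/h])$.

\begin{lem}\label{AS}
Let $P$ be a perfect ring.
\begin{enumerate}
\item Let $\cM$ be a $P$-module with a $p$-linear endomorphism $F$. Suppose that $\cM$ is a union of finitely generated submodules $M$ with $M\subseteq PF(M)$. Then each $b\in\cM$ lies in $(F-1)(\cM\otimes_PP')$ for some elementary cover $P'$.
\item If $U\subseteq\spec P$ is an affine open subset, then (1) applies to $\cO(U)$. Each class in $H^1(U,\Z/q)$ is killed by a finite sequence of elementary covers of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $m_1,\dots,m_n$ generate such an $M$ containing $b$. Write $m_j=\sum_ia_{ij}F(m_i)$ and $b=\sum_ib_iF(m_i)$. If $z$ solves \eqref{elem}, then $(F-1)\sum z_jm_j=b$.

(2) Write $U=\bigcup D(h_l)$ and $\sum h_lb_l=1$ with $b_l\in\cO(U)$. Put $M_n=\sum Pb_l^{p^n}$, so that $F(M_n)=M_{n+1}$. Any $u\in\cO(U)$ equals $\sum(h_l^{p^n}u)b_l^{p^n}$, and so lies in $M_n$ for all large $n$. In particular $M_0\subseteq M_s$ for some $s\ge1$. The modules $M_n+\dots+M_{n+s-1}$ then have the required property. The last assertion follows from Artin--Schreier theory and induction on $q$.
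\end{proof}

\begin{prop}\label{full}
The functor $\cS$ from $F$-modules to sheaves of abelian groups is exact and fully faithful.
\end{prop}

\begin{proof}
Exactness follows from the flatness of $P$ and Lemma \ref{AS}(1).

For a square matrix $a$ over $\Lambda$, let $\cM_a$ be the $\Lambda[F]$-module with generators $m_j$ and relations $m_j=\sum_ia_{ij}F(m_i)$. It is the direct limit of free modules along $a,a^{(p)},a^{(p^2)},\dots$, where $(p)$ raises each entry to the $p$-th power. It is an $F$-module, and every $F$-module is a cokernel of a map between two such. By exactness it suffices to show that
\[\operatorname{Hom}(\cM_a,\cN)=\operatorname{Hom}(\cS(\cM_a),\cS(\cN)).\]

The direct limit description shows that $z\mapsto\sum z_jm_j$ identifies $\{z\in P^n:z^{(p)}=az\}$ with $\cS(\cM_a)(P)$. So $\cS(\cM_a)$ is represented by the perfection of $H=\Lambda[z]/(z^{(p)}-az)$.

For any $\Lambda$-algebra $D$, the isomorphism $\Lambda\otimes_{F,\Lambda}\cN\cong\cN$ identifies $\cN\otimes D_{\rm perf}$ with the direct limit of $\cN\otimes D$ along $F$. These two modules therefore have the same $F$-fixed elements. So a homomorphism $\cS(\cM_a)\to\cS(\cN)$ is the same as an $F$-fixed element $\nu\in\cN\otimes H$ with $\nu(z+z')=\nu(z)+\nu(z')$ in $\cN\otimes H\otimes H$.

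The monomials $z^\alpha$ with all $\alpha_i<p$ form a basis of $H$. Expanding $(z+z')^\alpha$ in this basis shows that additivity forces $\nu=\sum n_jz_j$. The equation $F\nu=\nu$ then says that $n_j=\sum_ia_{ij}F(n_i)$. This is exactly a map $\cM_a\to\cN$.
\end{proof}

\begin{dfn}
A sheaf of groups $\cG$ is \emph{$F$-solvable} if it has a subnormal series $\cG=\cG^0\supseteq\dots\supseteq\cG^s=1$ in which each quotient sheaf has the form $\cS(\cM)$.
\end{dfn}

\begin{lem}\label{kernel}
If $\cG$ is $F$-solvable, then so is the kernel of any homomorphism $\theta:\cG\to\cS(\cM)$.
\end{lem}

\begin{proof}
We show by descending induction that the image sheaf $\theta(\cG^i)$ is $\cS(\cM_i)$ for an $F$-submodule $\cM_i$ of $\cM$. Given $\cM_{i+1}$, the induced map $\cG^i/\cG^{i+1}\to\cS(\cM/\cM_{i+1})$ equals $\cS(\varphi_i)$ for some $\varphi_i$, by Proposition \ref{full}. Take $\cM_i$ to be the preimage of the image of $\varphi_i$. The series $\cG^i\cap\ker\theta$ then has quotients $\cS(\ker\varphi_i)$.
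\end{proof}

We now describe the group that will act on the embeddings of $R$. Fix the following data:
\begin{itemize}
\item an element $0\ne f\in\Lambda$ with distinct prime factors $f_1,\dots,f_r$, and put $f^{(j)}=\prod_{j'\ne j}f_{j'}$;
\item a finite $p$-group $N$, with normal subgroups $N_1,\dots,N_r$ and central cyclic subgroups $V_1,\dots,V_m$;
\item a perfect flat $\Lambda$-algebra $P_0$ and elements $h_1,\dots,h_m\in P_0$, where $h_i$ is congruent modulo $f$ to some $\bar g_i\in\Lambda$ coprime to $f$.
\end{itemize}
For $P$ over $P_0$, let $\cG_h(P)$ be the group of tuples
\[(\gamma_0,\gamma_1,\dots,\gamma_m)\in N(P[1/f])\times\prod_iV_i(P[1/fh_i])\]
such that, for every $j$, the product $\gamma_0\gamma_1\cdots\gamma_m$ modulo $N_j$ is defined over $P[1/f^{(j)}h_1\cdots h_m]$. It contains the central subgroup $\cL_h(P)=\prod_iV_i(P[1/h_i])$.

\begin{prop}\label{group}
The sheaf $\cG_h/\cL_h$ is the restriction to $P_0$-algebras of an $F$-solvable sheaf.
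\end{prop}

\begin{proof}
For a cyclic $p$-group $V$ and $b\in P_0$, let $\mathcal K(V,b)$ be the quotient of the sheaf $V(P[1/fb])$ by $V(P[1/b])$. By Lemma \ref{AS}(2), $\mathcal K(\Z/p,b)$ is the sheaf of $F$-fixed elements of $(P[1/f]/P)[1/b]$. This module is $f$-power torsion, so it is the same for $b=h_i$, $b=h_i\bar g_i$ and $b=\bar g_i$. By induction on $|V|$ we get
\[\mathcal K(V,h_i)=\mathcal K(V,h_i\bar g_i)=\mathcal K(V,\bar g_i).\]
The elements $h_i$ and $\bar g_i$ are nonzerodivisors on $P[1/f]/P[1/f^{(j)}]$. So the $j$-th condition is unchanged if we invert more of them. Hence $\cG_h/\cL_h\cong\cG_{\bar g}/\cL_{\bar g}$, and we may assume that $h_i=\bar g_i\in\Lambda$. Put $\bar g=\prod\bar g_i$.

The sheaf $N(P[1/f])\times\prod\mathcal K(V_i,\bar g_i)$ is $F$-solvable, with factors $\cS(\Lambda[1/f])$ and $\cS(\Lambda[1/f\bar g_i]/\Lambda[1/\bar g_i])$. We impose the $j$-th condition in stages, along a central series of $N/N_j$ with factors of order $p$.

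At one stage we have a quotient $\bar N$ of $N/N_j$ and a central subgroup $\Z/p\subseteq\bar N$. The image $\gamma$ of $\gamma_0\cdots\gamma_m$ in $\bar N$ is already defined over $P[1/f^{(j)}\bar g]$ modulo $\Z/p$. So $\gamma=\delta c$, where $\delta$ is defined over this ring and $c\in(\Z/p)(P[1/f\bar g])$. The class of $c$ in
\[\cS\big(\Lambda[1/f\bar g]/\Lambda[1/f^{(j)}\bar g]\big)(P)\]
does not depend on $\delta$. Since $\Z/p$ is central, this class is a homomorphism in $\gamma$. It is trivial on $\cL_{\bar g}$, and it vanishes exactly when $\gamma$ is defined over $P[1/f^{(j)}\bar g]$. Thus $\cG_{\bar g}/\cL_{\bar g}$ is obtained by taking finitely many kernels, and Lemma \ref{kernel} applies.
\end{proof}

\section{Syntomic covers and extraction of roots}

In this section $S$ has mixed characteristic. We need algebras whose completions are perfectoid, but which are themselves direct limits of syntomic algebras.

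\begin{dfn}
A \emph{cover} of a ring $A$ is a filtered colimit of syntomic $A$-algebras that is faithfully flat over $A$ modulo $p$. A cover $A$ of $S_\infty$ is \emph{admissible} if it is henselian along $p$ and Frobenius $A/\varpi\to A/p$ is bijective. Its $p$-adic completion $\wh A$ is then perfectoid, and we write $A^\flat$ for the tilt. To \emph{enlarge} $A$ is to replace it by an admissible cover. A flat cover of $\wh A$ is then replaced by its completed base change.
\end{dfn}

Composites and filtered colimits of covers are covers. So we may enlarge countably many times.

\begin{lem}\label{enlarge}
Let $A$ be admissible.
\begin{enumerate}
\item Let $D$ be a finitely presented $A$-algebra that is syntomic at the primes containing $p$, with $D/p$ faithfully flat over $A/p$. Then $D$ maps to an enlargement of $A$. In particular, any monic polynomial acquires a root after enlarging $A$.
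\item For any elementary cover $P$ of $A^\flat$, there is an enlargement $A'$ whose tilt is the completion of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Cover $V(p)\subseteq\spec D$ by finitely many affine open sets and treat these separately. We may then write $D=A[w_1,\dots,w_n]/(F_1,\dots,F_c)$, where the nonempty fibres over $A/p$ have dimension $n-c$. Write $F_i=G_i^p+\varpi^pH_i$ with $G_i,H_i\in A[w^{1/p}]$. Put
\[D'=A[w^{1/p},u_1,\dots,u_c]/(\varpi u_i-G_i,\ u_i^p+H_i)_{1\le i\le c}.\]
Each $F_i$ vanishes in $D'$, so $D$ maps to $D'$.

Frobenius identifies $(A/\varpi)[w^{1/p}]/(G)$ with $D/p$, and $D'/\varpi$ is finite free over the former ring. So $D'$ has the same form as $D$, with the same nonempty fibres over $A/p$. Every element of $D$ is a $p$-th power in $D'/p$. If $x\in A[w]$ and $x^p\in(p,F)$, the same identification gives $x\in(\varpi,G)$, so $x\in\varpi D'$. Iterate this construction, pass to the colimit, and henselize along $p$.

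(2) Let $F=(F_i)$ be the equations \eqref{elem}. Lift $F^{1/p^n}$ modulo $f$ to a tuple $G_n$ in $A[z^{1/p^n}]$, and write $G_n=G_{n+1}^p+pH_n$. With a tuple $v_n$ of new variables, put
\[D_n=A[z^{1/p^n},v_n]/(G_n-pv_n).\]
This algebra is syntomic at the primes containing $p$. The rule $v_n\mapsto p^{p-1}v_{n+1}^p+H_n$ defines a map $D_n\to D_{n+1}$. The colimit modulo $p$ is $(A^\flat/f)[z^{1/p^\infty}]/(F^{1/p^\infty})=P/f$. Its henselization is the required $A'$.
\end{proof}

The next two lemmas deal with ramified primes that do not contain $p$.

\begin{lem}\label{section}
Let $A$ be admissible, $M$ an invertible $A[1/p]$-module, and $\sigma\in M^{\otimes q}$. After enlarging $A$, there is $z\in M$ with $z^q=\sigma$.
\end{lem}

\begin{proof}
We first find $z$ in $M\otimes\wh A[1/p]$. Choose $\tau_l\in M$ and $m_l\in M^{-1}$ with $\sum\tau_lm_l=p^N$. Scale them so that $\sigma_l=\sigma m_l^q$ and $c_{kl}=\tau_km_l$ lie in $A$. Enlarge $A$ so that it contains $\zeta_q$ and compatible $p$-power roots of these elements. This gives $\sigma_l^\flat,c_{kl}^\flat\in A^\flat$.

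The open set $U=\bigcup D(f\sigma_l^\flat)\subseteq\spec A^\flat$ is affine. Indeed, the sets $D(fc_{ll}^\flat)$ cover $\spec A^\flat[1/f]$ by Lemma \ref{roots}(4). The identity $\sigma_kc_{ll}^q=\sigma_lc_{lk}^q$ and Lemma \ref{roots}(3) show that $U\cap D(c_{ll}^\flat)=D(f\sigma_l^\flat c_{ll}^\flat)$.

Let $z_l$ be a $q$-th root of $\sigma_l$. The ratios $z_km_l/z_lm_k\in Z_q(\wh A[1/p\sigma_k\sigma_l])$ form a cocycle. By Lemma \ref{roots}(2) it defines a class in $H^1(U,Z_q)$. By Lemmas \ref{AS}(2) and \ref{enlarge}(2), this class vanishes after enlarging $A$. So we can multiply each $z_l$ by an element of $Z_q(\wh A[1/p\sigma_l])$ to arrange that $z_km_l=z_lm_k$ on $D(p\sigma_k\sigma_l)$.

The new $z_l$ lie in $\wh A$ by Lemma \ref{roots}(1). At the other points of the reduced ring $\wh A[1/p]$, both $z_km_l$ and $z_lm_k$ vanish, so the equality holds everywhere. Then $z=p^{-N}\sum z_l\tau_l$ satisfies $zm_k=z_k$ for all $k$. Hence $z^q=\sigma$.

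To remove the completion, take new variables $t_l$. Apply the first part over the henselization of $A[t^{1/p^\infty}]$ to the section $\sigma+\sum t_l\tau_l^q$. We obtain an admissible cover $A'$ of $A[t]$ and a root in $M\otimes\wh{A'}[1/p]$. The $\tau_l^q$ generate $M^{\otimes q}$. So a sufficiently close approximation $z\in M\otimes A'[1/p]$ of this root satisfies
\[z^q=\sigma+\sum(t_l+\epsilon_l)\tau_l^q\quad\text{with }\epsilon_l\in pA'.\]
These data descend to a syntomic $A[t]$-algebra $D$ that is faithfully flat modulo $p$. Modulo $p$ the ring $D/(t_l+\epsilon_l)_l$ is $D/(p,t)$, so it satisfies the hypotheses of Lemma \ref{enlarge}(1). Over it we have $z^q=\sigma$.
\end{proof}

\begin{lem}\label{descent}
Let $A$ be admissible with $\zeta_q\in A$. Let $a\in A$ be a root of an element of $S$ that is coprime to $p$. Let $C$ be a flat cover of $\wh A$, and let $z\in C$ satisfy $z^q=a$ and $z_{(2)}/z_{(1)}\in Z_q(C_1[1/a])$. After enlarging $A$, there is $z'\in A$ with $z'^q=a$ and $z'/z\in Z_q(C[1/a])$.
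\end{lem}

\begin{proof}
Suppose first that $q=p$, and put $\lambda=\zeta_p-1$. We have $z_{(1)}\equiv z_{(2)}$ modulo $\lambda$ in $C_1[1/a]$. The same holds in $C_1$, because $a$ is a nonzerodivisor modulo $\lambda$. By flat descent, $z=\tilde z+\lambda u_0$ with $\tilde z\in A$ and $u_0\in C$.

Since $\lambda^{p-1}$ divides $p$, we have $\tilde z^p\equiv a$ modulo $\lambda^p$ in $C$, and hence in $A$. So $((\tilde z+\lambda u)^p-a)/\lambda^p$ is a monic polynomial in $A[u]$. Enlarge $A$ so that it has a root $u_1$, and put $z'=\tilde z+\lambda u_1$.

Then $z'/z=1+\lambda v$, where $v\in C[1/a]$ is a root of $((1+\lambda v)^p-1)/\lambda^p$. This polynomial has the roots $(\zeta_p^i-1)/\lambda$, whose differences are units. So $z'/z$ is locally constant.

For $q>p$, apply induction to $z^p$. We get $a_1\in A$ with $a_1^{q/p}=a$ and $a_1/z^p\in Z_{q/p}(C[1/a])$. Write this ratio as $\delta^p$ with $\delta\in Z_q(C[1/a])$. Then $\delta z\in C$ by Lemma \ref{roots}(1), and $(\delta z)^p=a_1$. Now apply the case $q=p$ to $\delta z$.
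\end{proof}

\section{Galois extensions with inertia central modulo wild inertia}

\begin{thm}\label{main}
Suppose that $K/L$ is Galois with group $G$, and that $[G,I_\q]\subseteq W_\q$ for every height one prime $\q$ of $R$. Then $R$ embeds, as an $S$-algebra, in a local complete intersection ring that is finite and free over $S$.
\end{thm}

\begin{proof}
It suffices to map $R$ to a filtered colimit $A$ of syntomic $S$-algebras with $A\ne\m A$. Indeed, $R$ then maps to a syntomic $S$-algebra $D$ with $D\ne\m D$. Localize $D$ at a closed point of its closed fibre. Divide by a lift of a system of parameters of that fibre, and complete. The result $T$ is a local complete intersection, finite and flat over $S$. The map $R\to T$ is injective because $S\to T$ is injective and $R$ is a domain integral over $S$.

Let $n'$ be the prime-to-$p$ part of $|G|$. After a finite \'etale extension, $S$ contains the $n'$-th roots of unity. The subgroup generated by the inertia groups has a fixed ring that is \'etale over $S$, by purity. Replacing $S$ by that ring, we may assume that the inertia groups generate $G$.

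By hypothesis each $I_\q$ is normal in $G$, and so is its Sylow $p$-subgroup. These Sylow subgroups generate a normal $p$-subgroup $N$. The quotient $G/N$ is generated by central subgroups of order prime to $p$. So it is abelian of order $n'$.

In Steps 1 to 5, $S$ has mixed characteristic. Let $\pi_1,\dots,\pi_r$ be the prime divisors of $p$, with inertia groups $J_j$. Let $g_1,\dots,g_m$ be the remaining ramified primes, with inertia groups $I_i$. Each $I_i$ is central and cyclic. Write its order as $e_i=q_ie_i'$ with $p\nmid e_i'$, and let $V_i$ be its subgroup of order $q_i$. Put $g=\prod g_i$ and $\pi^{(j)}=\prod_{j'\ne j}\pi_{j'}$. Choose the parameters $x_1,\dots,x_d$ outside the primes $(g_i)$, so that each $S_n$ is \'etale over $S$ at these primes.

\smallskip\noindent\emph{Step 1: separating the primes $g_i$.}
The action of inertia at $g_i$ is a surjection $\wh\Z(1)\to I_i$. It is Galois invariant because $I_i$ is central. Its prime-to-$p$ part is also the inertia character of a Kummer torsor $u^{e_i'}=g_i$ over $S[1/g_i]$. For its $p$-part we use the exact sequence given by cohomological purity:
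\[H^1(S_n[1/pg_i],V_i)\to\bigoplus_{\mathfrak p}H^0(\kappa(\mathfrak p),V_i(-1))\to H^2(S_n[1/p],V_i).\]
Here $\mathfrak p$ runs over the minimal primes of $g_i$, and the first map records the action of inertia. By Theorem \ref{facts}(3),(4), $H^2(S_\infty[1/p],V_i)=0$. So for $n$ large there is an $I_i$-torsor $X_i$ over $S_n[1/pg_i]$ with the same inertia character at $g_i$ as $R$.

Twist the $G$-torsor $\spec R[1/pg]$ by the inverses of the central torsors $X_i$. The result is unramified at the $g_i$. By purity it extends to a $G$-torsor $X_0$ over $S_n[1/p]$. For an $S_n$-algebra $D$, sections $s_0\in X_0(D[1/p])$ and $s_i\in X_i(D[1/pg_i])$ have a product
\[s=s_0s_1\cdots s_m:R\longrightarrow D[1/pg],\]
which is a map of $S$-algebras. We must find such sections over an admissible $A$ with $s(R)\subseteq A$.

The torsor $X_0/N$ is defined over $S[1/p]$. By Kummer theory and unique factorization, it is induced from the torsor of $n'$-th roots of $\pi_1,\dots,\pi_r$ and of finitely many units. The factor belonging to $\pi_j$ maps into the image of $J_j$, as one sees from inertia at $\pi_j$.

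Choose an admissible $A$ containing these roots. They give a section $t$ of $X_0/N$ over $A[1/p]$. We may assume that $A$ also contains the $\zeta_{q_i}$ and compatible $p$-power roots of each $g_i$. These define elements $g_i^\flat\in A^\flat$.

\smallskip\noindent\emph{Step 2: sections along $g_i$.}
Fix $i$, write $e=qe'$ for $e_i=q_ie_i'$, and identify $V_i$ with $Z_q$. We claim that after enlarging $A$ there are $\omega_i\in A$ with $\omega_i^{eq}=g_i$ and $y_i\in X_i(A[1/pg_i])$, such that the prime-to-$p$ component of $y_i$ is the root $u=\omega_i^{q^2}$ and the following holds.
\begin{quote}
$(*)$ Suppose that $\omega'\in A$ and $\omega'^q=\omega_i^q$. If $s_i=(\omega'/\omega_i)y_i$, and the other sections over $A$ are arbitrary, then $s(R)\subseteq A\otimes_SS_{(g_i)}$.
\end{quote}

If $q=1$, let $\omega_i$ be an $e$-th root of $g_i$. Suppose that $q>1$. Let $S'$ be the regular ring $S_n[1/p]\otimes_\Z\Z[\zeta_q]$. Let $D_a$ be the components of the reduced divisor of $g_i$ in $S'$, with canonical sections $\sigma_a\in\cO(D_a)$. By Kummer theory, the $p$-part of $X_i$ is given over $S'$ by an equation $z^q=\sigma$. Here $z$ lies in an invertible module $M$, and $\sigma\in M^{\otimes q}$ has divisor $\sum n_aD_a$ with $n_a>0$ prime to $p$.

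By Theorem \ref{facts}(3),(4), there are invertible $A[1/p]$-modules $M_a$ with $M_a^{\otimes q^2}\cong\cO(D_a)$. Moreover $\bigotimes M_a^{\otimes qn_a}\cong M$ and $\bigotimes M_a\cong A[1/p]$, since the Picard group has no $p$-torsion. By Lemma \ref{section}, after enlarging $A$ we find $z_a\in M_a$ with $z_a^{q^2}=\sigma_a$.

After extracting roots of units, we can normalize these isomorphisms so that $\prod z_a^{qn_a}$ solves $z^q=\sigma$, and $w=\prod z_a$ satisfies $w^{q^2}=g_i$. Then $w\in A$ by Theorem \ref{facts}(1). Enlarge $A$ so that $w=\omega_i^{e'}$. Let $y_i$ be the section with $z=\prod z_a^{qn_a}$ and $u=\omega_i^{q^2}$.

To check $(*)$, we may tensor with the strict henselization $O$ of $S_{(g_i)}$. Since $S'$ is \'etale at $g_i$, we may work on one of the finitely many factors of $A\otimes_SO$ on which the $S'$-structure comes from a single map $S'\to O$. Exactly one $D_a$ passes through the closed point of $O$. So $z_a$ is a unit multiple of $w$.

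The torsors $X_0$ and $X_{i'}$ with $i'\ne i$ are trivial over $O$. So it suffices to show that $s_i(\theta)\in A\otimes_SO$, where $O[\theta]$, with $\theta^e=g_i$, is the normalization of $O$ in $X_i$. Up to units, $z=\theta^{e'n_a}$ and $u=\theta^q$, and $y_i$ sends these to $\omega_i^{qe'n_a}$ and $\omega_i^{q^2}$. As $e'n_a$ and $q$ are coprime, $y_i(\theta)$ is a unit multiple of $\omega_i^q$. This is also clear when $q=1$. Finally, $s_i(\theta)=(\omega'/\omega_i)^\nu y_i(\theta)$ for some $0\le\nu<q$, and this lies in $A\otimes_SO$.

\smallskip\noindent\emph{Step 3: the conditions at $p$.}
Let $C$ be a flat cover of $\wh A$, and put $C^{(j)}=C[1/\pi^{(j)}g]$. Suppose that $s:R\to C[1/pg]$ has image in $C^{(j)}$, and let $\gamma\in G(C[1/pg])$. We claim that
\begin{equation}\label{key}
(\gamma s)(R)\subseteq C^{(j)}\iff\gamma\bmod J_j\text{ is defined over }C^{(j)}.
\end{equation}
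The forward implication holds because $R^{J_j}[1/\pi^{(j)}g]$ is an \'etale $G/J_j$-torsor, by purity.

For the converse, multiply $\gamma$ by a function defined over $C^{(j)}$, so that it takes values in $J_j$. Then $(\gamma s)(r)-s(r)$ is a sum of terms $\varepsilon\, s(\tau r-r)$, where $\varepsilon$ is an idempotent of $C^{(j)}[1/\pi_j]$ and $\tau\in J_j$. Since $J_j$ is normal, $\tau r-r$ lies in every prime of $R$ over $\pi_j$. So a power of it is divisible by $\pi_j$. A high $p$-power of each term therefore lies in $C^{(j)}$. By Theorem \ref{facts}(1), so does the term itself. This proves \eqref{key}.

Let $X(C)$ be the set of tuples $(s_0,\gamma_1,\dots,\gamma_m)$ such that
\begin{itemize}
\item $s_0\in X_0(C[1/p])$ lies over $t$, and $\gamma_i\in V_i(C[1/pg_i])$;
\item $s=s_0\prod_i(\gamma_iy_i)$ maps $R$ into $C^{(j)}$ for every $j$.
\end{itemize}
Let $\cG\supseteq\cL$ be the sheaves of Proposition \ref{group} for $P_0=A^\flat$, $h_i=g_i^\flat$ and $N_j=N\cap J_j$. Here $\bar g_i\in\Lambda$ is any lift of the class of $g_i$ in $S/p=\Lambda/f$. By \eqref{key} and Lemma \ref{roots}(2), the group $\cG(C^\flat)$ acts simply transitively on $X(C)$ whenever $X(C)$ is nonempty.

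We show that $X(C)$ is nonempty for the flat cover $C=\wh A\,\wh\otimes_{\wh S_\infty}B$, with $B$ as in Theorem \ref{facts}(6). Choose in $S^+$ the $n'$-th roots of Step 1. Choose a section $s_0'$ of $X_0$ over $S^+[1/p]$ lying above them, and sections $s_i'$ of $X_i$ over $S^+[1/pg_i]$. Their product maps $R$ into $S^+$, and hence into $C$.

Two $n'$-th roots of $\pi_j$ in $C$ differ by a function that is locally constant on $\spec C[1/\pi_j]$. Two $n'$-th roots of a unit differ by a function that is locally constant on $\spec C$. So we can move $s_0'$ to a section over $t$ by elements of the groups $J_j(C[1/\pi_j])$ and $G(C)$. In the same way, an element of $I_i(C[1/g_i])$ moves $s_i'$ to a section with the same prime-to-$p$ component as $y_i$. By \eqref{key}, these changes preserve all the conditions. Thus $X(C)\ne\emptyset$.

\smallskip\noindent\emph{Step 4: descent.}
For $x\in X(C)$, define $\partial x\in\cG(C_1^\flat)$ by $x_{(2)}=(\partial x)\,x_{(1)}$. Proposition \ref{group} gives a series $\cG=\cG^0\supseteq\dots\supseteq\cG^s=\cL$ with $\cG^l/\cG^{l+1}=\cS(\cM_l)$. Suppose that $\partial x\in\cG^l(C_1^\flat)$ with $l<s$.

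The image of $\partial x$ in $\cM_l\otimes C_1^\flat$ is an $F$-fixed \v Cech cocycle. By Lemma \ref{cech} it equals $v_{(2)}-v_{(1)}$ for some $v\in\cM_l\otimes C^\flat$, and then $(F-1)v\in\cM_l\otimes A^\flat$. By Lemmas \ref{AS}(1) and \ref{enlarge}(2), after enlarging $A$ we have $(F-1)v=(F-1)v'$ with $v'\in\cM_l\otimes A^\flat$. Replacing $v$ by $v-v'$, we may assume that $v\in\cS(\cM_l)(C^\flat)$.

After finitely many elementary covers of $C^\flat$, the element $v$ lifts to some $\eta\in\cG^l$. Complete the resulting algebra and untilt. This gives a new flat cover of $\wh A$, which we again call $C$. Now $\partial(\eta^{-1}x)$ lies in $\cG^{l+1}(C_1^\flat)$. After $s$ such steps we obtain $x=(s_0,\gamma_1,\dots,\gamma_m)\in X(C)$ with $\partial x\in\cL(C_1^\flat)$.

\smallskip\noindent\emph{Step 5: conclusion.}
The two pullbacks of $s_0$ now agree. By Lemma \ref{cech}, $s_0$ is defined over $\wh A[1/p]$. By Theorem \ref{facts}(4), it is defined over $A[1/p]$.

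The element $z=\gamma_i\omega_i$ is a $q_i$-th root of $\omega_i^{q_i}$. It lies in $C$ by Lemma \ref{roots}(1), and $z_{(2)}/z_{(1)}\in V_i(C_1[1/g_i])$. By Lemma \ref{descent}, after enlarging $A$ there is $\omega_i'\in A$ with $\omega_i'^{\,q_i}=\omega_i^{q_i}$, such that $\omega_i'/\omega_i$ differs from $\gamma_i$ by an element of $V_i(C[1/g_i])$. By \eqref{key}, the map
\[s=s_0\prod_i\big((\omega_i'/\omega_i)y_i\big):R\longrightarrow A[1/pg]\]
still sends $R$ into each $C^{(j)}$.

The ring $C$ is faithfully flat over $A$ modulo every power of $\pi_j$. So $s(R)\subseteq A[1/\pi^{(j)}g]$ for each $j$. By $(*)$, also $s(R)\subseteq A\otimes_SS_{(g_i)}$ for each $i$. Thus $s(R)\subseteq A\otimes_SS_{\mathfrak p}$ for every height one prime $\mathfrak p$ of $S$. Since $A$ is flat over the normal ring $S$, we conclude that $s(R)\subseteq A$.

\smallskip\noindent\emph{Step 6: characteristic $p$.}
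Here the argument simplifies. Let $\pi_j=f_j$ be the ramified primes. Put $\Lambda=S$, $f=\prod f_j$, $m=0$ and $X_0=\spec R[1/f]$. Let $A$ be the perfection of the algebra obtained from $S$ by adjoining the $n'$-th roots of Step 1. To enlarge $A$ now means to pass to an elementary cover. The resulting rings are filtered colimits of finite syntomic $S$-algebras.

A flat cover now means a faithfully flat perfect $A$-algebra. The algebra $A\otimes_{S_{\rm perf}}S^+$ is one, by \cite{HH}. Steps 3 and 4 apply with $f$ inverted in place of $p$, with $C^\flat=C$, and with no completions. Ordinary flat descent replaces Lemma \ref{cech}. Since $\cL=1$, we obtain $s:R\to A[1/f]$ with image in each $A[1/f^{(j)}]$. Hence its image is in $A$.
\end{proof}

\section{Comments on other patterns of ramification}

In the following example the Galois closure has group $\mathfrak S_3$, and the inertia groups have order two. It starts from the classical triple plane branched along the dual of a smooth cubic. Over a ramified base, this branch curve can be moved into the special fibre.

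\begin{thm}\label{example}
There are $S$ and $u$ with the properties stated in Theorem \ref{C}.
\end{thm}

\begin{proof}
Let $k$ be algebraically closed of characteristic $3$, and put $W=W(k)$. Let $\mathcal E$ be a smooth plane cubic over $W$ with ordinary special fibre. Let $Y$ be the scheme of pairs $(a,\ell)$, where $a\in\mathcal E$ and $\ell$ is a line through $a$. Then $Y$ is a $\mathbb P^1$-bundle over $\mathcal E$, and it is finite flat of degree three over the dual plane $\mathbb P^2_W$. The discriminant is a sextic form $\delta(x_1,x_2,x_3)$ that is nonzero modulo $3$. Put
\[S=W[[x_1,x_2,x_3]]/(3+\delta).\]
This is a regular local ring of mixed characteristic with parameters $x_1,x_2,x_3$.

The blow-up of $\m$ maps to $\mathbb P^2_W$, and its exceptional divisor maps isomorphically onto $\mathbb P^2_k$. Let $Z$ be the pullback of $Y$ to the blow-up. Its exceptional divisor $E\cong Y_k$ is a smooth connected Cartier divisor, and $\cO_E(-E)$ is ample. So $Z$ is regular and connected. Hence $R=\Gamma(Z,\cO_Z)$ is the integral closure of $S$ in a cubic extension $K$, and $U=Z\setminus E$ is its punctured spectrum.

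The discriminant of $K/L$ is $\delta=-3$ up to a square. By Cardano's formula, $K=L(\sqrt[3]u)$ for some $u\in S$. The ring $R$ is \'etale over $S[1/3]$. A general tangent line of $\mathcal E_k$ meets it with multiplicities $2$ and $1$, so the ramification over $3$ is tame.

The sheaf of truncated Witt vectors $W_n\cO$ is an iterated extension of copies of $\cO$, in any characteristic. We have $H^1_E(Z,\cO)=0$, because $H^0(E,\cO_E(iE))=0$ for $i>0$. So $H^1(Z,W_n\cO)$ injects into $H^1(U,W_n\cO)$.

Quasi-coherent $H^2$ vanishes on $\mathcal E$. Therefore the composite
\[H^1(\mathcal E,W_n\cO)\to H^1(Z,W_n\cO)\to H^1(E,W_n\cO)=H^1(\mathcal E_k,W_n\cO)\]
is surjective. The last group contains $H^1(\mathcal E_k,\Z/3^n)=\Z/3^n$. So no nonzero integer kills $H^1(U,W_n\cO)$ for all $n$.

Suppose that $R$ has a small Cohen-Macaulay algebra $T$, which we may take to be local of dimension three. On its punctured spectrum $H^1(\cO)=0$, and hence $H^1(W_n\cO)=0$. The ring $T$ maps over $R$ to the integral closure $R'$ of $R$ in some finite Galois extension of $K$, with group $\Gamma$. So $H^1(U,W_n\cO)$ maps to zero in the cohomology of the punctured spectrum of $R'$.

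Since $R$ is normal, summing over $\Gamma$ gives a trace map on Witt vectors from $R'$ to $R$ and their localizations. It follows that $|\Gamma|$ kills $H^1(U,W_n\cO)$ for every $n$. This is a contradiction.
\end{proof}

Thus over a ramified regular local ring, radical extensions behave differently from abelian ones. A cyclic cubic extension of the ring $S$ above always lies in a finite complete intersection extension, while a cube root extension need not lie in any finite Cohen-Macaulay extension.

\end{document}
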